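# A short proof of the Djakov–Mityagin asymptotics for spectral gaps and deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djakov and Mityagin found the asymptotics of the spectral gaps and Dirichlet deviations of Hill operators with $H^{-1}$ potentials and of Dirac operators with $L^2$ potentials. We give a short, self-contained proof in the same generality. We evaluate the periodic Lyapunov–Schmidt reduction at the Dirichlet eigenvalue, where one application of Green's formula gives an exact scalar identity. No Riesz projections are needed. The resulting estimate holds for every potential, without nondegeneracy assumptions.

## 1. Introduction

### Setting

Let $L=L^0+v$ be one of the following operators on $[0,\pi]$. The coefficients are complex and $\pi$-periodic.

* **Hill.** $Ly=-y''+vy$, where $v=c+q'$, $c\in\mathbb C$ and $q\in L^2_{\rm loc}$. As in [8], this means $Ly=-(y^{[1]})'-qy'+cy$, with $y$ and $y^{[1]}=y'-qy$ absolutely continuous.
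* **Dirac.** $Ly=(iy_1'+Py_2,\ -iy_2'+Qy_1)$, where $P,Q\in L^2_{\rm loc}$ and $y\in H^1$.

We treat both cases together, using the following notation.

| | Hill ($n\in\mathbb N$) | Dirac ($n\in\mathbb Z$) |
|---|---|---|
| $\lambda_k^0$ | $k^2$ | $k$ |
| $R$ | $n/4$ | $1/2$ |
| $\sigma$ | $-1$ | $+1$ |
| $e^1,\ e^2$ | $e^{-inx},\ e^{inx}$ | $(e^{-inx},0),\ (0,e^{inx})$ |
| $\ell_x y$ | $y(x)$ | $y_1(x)-y_2(x)$ |

The *Dirichlet conditions* are $\ell_0y=\ell_\pi y=0$. By the *periodic conditions* we mean $y(\pi)=(-1)^ny(0)$, together with $y^{[1]}(\pi)=(-1)^ny^{[1]}(0)$ in the Hill case. Thus they are antiperiodic for odd $n$.

Write $\lambda=\lambda_n^0+z$. For large $|n|$, the disc $|z|\le R$ contains one Dirichlet eigenvalue $\mu_n$ and two periodic eigenvalues $\lambda_n^-,\lambda_n^+$, which may coincide. This standard fact will reappear in the proof. The two periodic eigenvalues may be labelled in either order.

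Let $\Pi$ be the Fourier projection onto $E=\operatorname{span}(e^1,e^2)$. The Lyapunov–Schmidt reduction is given by

$$
T(z)=(\lambda-L^0)^{-1}(1-\Pi)v,\qquad S(z)=\sum_{p\ge0}\Pi vT(z)^p\big|_E. \tag{1}
$$

The functionals $\alpha_n,\beta_n^\pm$ of [1, 3, 4] are the entries of $S$ in the basis $e^1,e^2$:

$$
S(z)=\begin{pmatrix}\alpha(z)&\beta^-(z)\\ \beta^+(z)&\alpha(z)\end{pmatrix}. \tag{2}
$$

Section 2 proves that the series converges and that the diagonal entries agree. We usually omit the index $n$. Put

$$
\gamma=\lambda^+-\lambda^-,\qquad \tau=\tfrac12(\lambda^++\lambda^-),\qquad z^\pm=\lambda^\pm-\lambda_n^0,\qquad z^*=\tau-\lambda_n^0,
$$

$$
B_\pm=\beta^\pm(z^*),\qquad \rho=|B_+|+|B_-|,\qquad D=\{z:|z-z^*|\le2\rho\}.
$$

### Results

The following is the main result of [1] (Theorems 11 and 12 there; see also the survey [5]). The symbol $\sim$ means that the ratio tends to $1$.

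**Theorem A (Djakov–Mityagin).** *Let $\Delta$ be an infinite set of indices on which $B_+B_-\ne0$, and suppose that*

$$
\sup_{z\in D}\big|\beta^\pm(z)/B_\pm-1\big|\to0\qquad(n\in\Delta,\ |n|\to\infty). \tag{H}
$$

*For $n\in\Delta$ with $|n|$ large, there are analytic branches $\sqrt{\beta^\pm}$ near $D$ such that $z^+$ and $z^-$ are, respectively, the only roots in $D$ of the two equations*

$$
z-\alpha(z)=\pm\sqrt{\beta^-(z)}\sqrt{\beta^+(z)}. \tag{3}
$$

*For any such branches put $s_\pm=\sqrt{\beta^\pm(z^*)}$. Then, along $\Delta$,*

$$
\gamma\sim2s_+s_-, \tag{4}
$$

*and the following hold.*

*(a) If $-1$ is not a cluster point of $s_-/s_+$, then*

$$
\mu-\lambda^+\sim-\tfrac12(s_++s_-)^2\ \ \text{(Hill)},\qquad \mu-\lambda^-\sim\tfrac12(s_++s_-)^2\ \ \text{(Dirac)}.
$$

*(b) If $1$ is not a cluster point of $s_-/s_+$, then*

$$
\mu-\lambda^-\sim-\tfrac12(s_+-s_-)^2\ \ \text{(Hill)},\qquad \mu-\lambda^+\sim\tfrac12(s_+-s_-)^2\ \ \text{(Dirac)}.
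$$

*(c) If $-1$ is not a cluster point of $B_-/B_+$, then $\mu-\tau\sim\frac\sigma2(B_++B_-)$.*

We derive (a)–(c) from an unconditional estimate.

**Theorem B.** *For every potential there is a sequence $\varepsilon=\varepsilon_n\to0$ such that, for all large $|n|$,*

$$
\mu-\tau=\frac\sigma2(B_++B_-)+O(\varepsilon\rho), \tag{5}
$$

$$
\gamma^2=4B_+B_-+O(\varepsilon\rho^2). \tag{6}
$$

*For Hill operators with $v\in L^2$ one can take $\varepsilon=O(\|v\|_{L^2}/n)$.*

Throughout, $C$ and the constants in $O(\cdot)$ are absolute.

### Previous work and what is new

The proof in [1], which follows the method of [2], is the only proof of Theorem A in this generality that I know. It imports from [3, 4] the estimates of $\alpha,\beta^\pm$ and the $L^2\to L^\infty$ asymptotics of the periodic and Dirichlet Riesz projections. For singular potentials, the latter occupy the five-part appendix of [4]. The proof then tracks three eigenfunctions and an auxiliary vector through eight steps, with separate cases according to the size and phase of $s_-/s_+$.

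There are two related results in narrower settings.

* For Hill operators with $L^2$ potentials, Pöschel [7] proved an inequality of the type (5), with error $\frac14(|\beta^+|+|\beta^-|)$ and with $\beta^\pm$ evaluated at the fixed point of $\alpha$. His approach uses gradient asymptotics of eigenvalues and a nonlinear change of coordinates in the space of potentials.
* For $v=ae^{-2ix}+be^{2ix}$ with $|a|=|b|$, Anahtarcı [9] obtained finer expansions from an identity for translates of the Mathieu potential.

The contribution of this note is a simpler proof, together with the estimate (5) for all singular Hill potentials and all $L^2$ Dirac potentials. Estimate (6) is a variant of [1, Proposition 6]. There are two simplifications.

1. As in [1, 2], we combine two periodic functions so that they satisfy the Dirichlet conditions, and pair the result with a Dirichlet eigenfunction. Those papers take the two functions from the periodic root space. We take the two functions supplied by the reduction *at $\lambda=\mu$*. The whole analysis of eigenvectors then becomes the single identity (12).
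2. We carry out the reduction in a norm that dominates the supremum norm uniformly in $n$. The estimate needed to define $\alpha$ and $\beta^\pm$ then also controls boundary values, so no projection estimates are required.

The reduction and the use of shifted norms go back to Kappeler and Mityagin [6]; see also [7]. Hilbert–Schmidt bounds for a different operator are used in [4], and the reflection in Section 3 is classical. No estimate from these papers is assumed below.

## 2. The reduction

We work on $\mathbb T=\mathbb R/2\pi\mathbb Z$. **In Lemmas 1 and 2 the coefficients need only be $2\pi$-periodic.**

In the Hill case write $y=\sum_k\hat y_ke^{ikx}$. In the Dirac case write $y=\sum_k(\hat y_{k,1}e^{-ikx},\hat y_{k,2}e^{ikx})$, so that $\hat y_k\in\mathbb C^2$. In both cases $L^0$ multiplies $\hat y_k$ by $\lambda_k^0$. Define

$$
\begin{aligned}
&d_k=1+\big||k|-n\big|,&& M_k=(n+|k|)\,d_k,&&\theta=1&&\text{(Hill)},\\
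&d_k=1+|k-n|,&& M_k=d_k,&&\theta=\tfrac34&&\text{(Dirac)}.
\end{aligned}
$$

Let $M$ be the Fourier multiplier with symbol $M_k$. Let $X$ be $H^\theta(\mathbb T)$ with the norm $\|y\|^2=\sum_k d_k^{2\theta}|\hat y_k|^2$. The vectors $e^1,e^2$ are orthonormal in $X$. Since $2\theta>1$, the Cauchy–Schwarz inequality gives

$$
\|y\|_\infty\le C\|y\|. \tag{7}
$$

**Lemma 1.** *The number $\epsilon(v)=\|M^{-1}v\|_{X\to X}$ tends to $0$ as $|n|\to\infty$.*

*Proof.* We bound the norm of a matrix by its Hilbert–Schmidt norm.

*Hill.* The distribution $vy=cy+(qy)'-qy'$ has Fourier coefficients $\sum_m\hat v_{k-m}\hat y_m$. In the normalized Fourier basis of $X$, the entries of $M^{-1}v$ are therefore $\hat v_{k-m}/((n+|k|)d_m)$. For $j=k-m$ we have $n+|j|\le2(n+|k|)+d_m$, so

$$
\frac1{(n+|k|)d_m}\le\frac1{n+|j|}\Big(\frac2{d_m}+\frac1{n+|k|}\Big).
$$

For fixed $j$, the squares of the last factor have sum at most $C$. Hence

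$$
\epsilon(v)^2\le C\sum_j\frac{|\hat v_j|^2}{(n+|j|)^2}.
$$

*Dirac.* Let $r_j=|\hat P_{-j}|+|\hat Q_j|$, a square-summable sequence. The $k$-th coefficient of $vy$ has modulus at most $\sum_mr_{k+m}|\hat y_m|$. For $j=k+m$ we have $2\max(d_k,d_m)\ge1+|j-2n|$ and

$$
d_k^{-1/2}d_m^{-3/2}\le\max(d_k,d_m)^{-1/2}\big(d_k^{-3/2}+d_m^{-3/2}\big).
$$

Hence

$$
\epsilon(v)^2\le\sum_{k,m}r_{k+m}^2\,d_k^{-1/2}d_m^{-3/2}\le C\sum_j\frac{r_j^2}{(1+|j-2n|)^{1/2}}.
$$

Both bounds tend to $0$ by dominated convergence. ∎

**Lemma 2.** *For large $|n|$, the operators $W(z)=(1-T(z))^{-1}$ and $S(z)=\Pi vW(z)|_E$ are analytic near the disc $|z|\le R$. On that disc,*

$$
\|W-1\|=O(\epsilon(v)),\qquad \|S\|=O(\epsilon(v)R). \tag{8}
$$

*For $u\in E$, the function $Wu$ is the only $y\in X$ with $\Pi y=u$ and $(L-\lambda)y\in E$. It satisfies*

$$
(L-\lambda)Wu=(S-z)u. \tag{9}
$$

*Proof.* For the modes outside $E$ we have $|\lambda-\lambda_k^0|\ge\frac12|\lambda_n^0-\lambda_k^0|\ge M_k/4$. For the modes in $E$ we have $M_k\le8R$. Thus $\|T\|\le4\epsilon(v)$ and $\|\Pi v\|\le8R\epsilon(v)$. The Neumann series gives analyticity and (8).

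The equation $(1-\Pi)(L-\lambda)y=0$ is equivalent to $y-\Pi y=Ty$, that is, to $y=W\Pi y$. Also $\Pi Wu=u$, because $\Pi T=0$. Finally, $\Pi(L-\lambda)Wu=-zu+\Pi vWu$. ∎

Equation (9) holds at first in the sense of distributions. For $y=Wu$ it shows that $(y^{[1]})'\in L^1(\mathbb T)$ in the Hill case and $y'\in L^2(\mathbb T)$ in the Dirac case. So it also holds in the sense of Section 1.

Now let $v$ be $\pi$-periodic again. Then $T$ commutes with translation by $\pi$, so **$Wu$ satisfies the periodic conditions for every $u\in E$ and every $|z|\le R$.** Conversely, each periodic eigenfunction extends to a solution on $\mathbb T$. By Lemma 2, the periodic eigenvalues in the disc correspond exactly to the zeros of

$$
F(z)=\det(S(z)-z).
$$

Define a symmetric bilinear form by

$$
[f,g]=\frac1\pi\int_0^\pi fg\,dx\ \ \text{(Hill)},\qquad [f,g]=\frac1\pi\int_0^\pi(f_1g_2+f_2g_1)\,dx\ \ \text{(Dirac)}.
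$$

In both cases $[e^1,e^1]=[e^2,e^2]=0$ and $[e^1,e^2]=1$. If $f$ and $g$ both satisfy the periodic conditions, or both satisfy the Dirichlet conditions, then Green's formula gives

$$
[Lf,g]=[f,Lg]. \tag{10}
$$

Indeed, the difference is $\frac1\pi(fg^{[1]}-f^{[1]}g)\big|_0^\pi$ or $\frac i\pi(f_1g_2-f_2g_1)\big|_0^\pi$, and this vanishes.

The function $We^j-e^j$ contains only modes $k\equiv n\pmod2$ outside $E$, so $[u,We^j]=[u,e^j]$ for $u\in E$. Applying (9) and (10) to $We^1$ and $We^2$ now gives $[Se^1,e^2]=[e^1,Se^2]$. This is the equality of the diagonal entries in (2).

## 3. The Dirichlet eigenvalue

We first apply Lemma 2 to a reflected potential. Keep the coefficients on $(0,\pi)$ and extend them to $\mathbb T$ as follows:

$$
\begin{aligned}
&\tilde q(-x)=-\tilde q(x),&& Jy(x)=-y(-x)&&\text{(Hill)},\\
&\tilde P(-x)=\tilde Q(x),&& Jy(x)=(y_2(-x),y_1(-x))&&\text{(Dirac)}.
\end{aligned}
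$$

Call the new potential $\tilde v$, and let $\tilde L,\tilde W,\tilde S$ be the corresponding operators. From now on,

$$
\varepsilon=\epsilon(v)+\epsilon(\tilde v).
$$

Lemma 1 gives $\varepsilon\to0$. For a Hill potential $v\in L^2$ we may choose $q(0)=q(\pi)=0$. Then $\tilde v$ is the even extension of $v$, and the bound in the proof of Lemma 1 gives $\varepsilon=O(\|v\|_{L^2}/n)$.

The reflection $J$ commutes with $L^0$, $\Pi$ and $\tilde v$. The Dirichlet conditions say precisely that the $J$-invariant extension of $y$ to $\mathbb T$ is continuous. In the Hill case the quasi-derivative of the extension is even, so it is continuous as well. Thus the Dirichlet eigenfunctions are the restrictions of the $J$-invariant eigenfunctions of $\tilde L$ on $\mathbb T$.

The $J$-invariant vectors in $E$ are the multiples of $u_0=e^1+\sigma e^2$. Hence $\tilde S(z)u_0=\kappa(z)u_0$ for an analytic function $\kappa=O(\varepsilon R)$. By Lemma 2, the Dirichlet eigenvalues in the disc correspond to the roots of $z=\kappa(z)$. Rouché's theorem gives exactly one root,

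$$
\xi=\mu-\lambda_n^0=O(\varepsilon R).
$$

By (7) and (8), its eigenfunction $g=\tilde W(\xi)u_0$ satisfies

$$
\|g-(e^1+\sigma e^2)\|_\infty=O(\varepsilon). \tag{11}
$$

The next lemma is the key step.

**Lemma 3.** *There are numbers $a=\sigma+O(\varepsilon)$ and $b=\sigma+O(\varepsilon)$ such that*

$$
(a+b)\big(\xi-\alpha(\xi)\big)=\beta^+(\xi)+ab\,\beta^-(\xi). \tag{12}
$$

*Proof.* Take $W=W(\xi)$, the operator for the original potential $v$, and set

$$
a=-\frac{\ell_0We^1}{\ell_0We^2},\qquad b=\frac{[e^1,g]}{[e^2,g]}.
$$

Since $\ell_0e^1=1$ and $\ell_0e^2=-\sigma$, (7) and (8) give $a=\sigma+O(\varepsilon)$. By (11), $b=\sigma+O(\varepsilon)$.

The function $y=W(e^1+ae^2)$ satisfies $\ell_0y=0$ and the periodic conditions. It therefore satisfies the Dirichlet conditions. By (10), (9) and (2),

$$
0=[(L-\mu)y,g]=(\alpha-\xi+a\beta^-)[e^1,g]+\big(\beta^++a(\alpha-\xi)\big)[e^2,g],
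$$

where $\alpha$ and $\beta^\pm$ are evaluated at $\xi$. Dividing by $[e^2,g]$ gives (12). ∎

## 4. Proof of Theorem B

It remains to pass from $\xi$ to the midpoint $z^*$. By (8) and Cauchy's estimate,

$$
\alpha'(z),\ (\beta^\pm)'(z)=O(\varepsilon)\qquad(|z|\le R/2). \tag{13}
$$

On $|z|\le R$ we have $F=(z-\alpha)^2-\beta^+\beta^-=z^2+O(\varepsilon R^2)$. By Rouché's theorem, $F$ has exactly two zeros there, counted with multiplicity. These are $z^\pm$, and $|z^\pm|\le\|S(z^\pm)\|=O(\varepsilon R)$. Factor them out:

$$
F(z)=\big((z-z^*)^2-\gamma^2/4\big)U(z).
$$

Then $U=1+O(\varepsilon)$ on $|z|=R$, and hence in the whole disc. Cauchy's estimate gives $U'(z^*)=O(\varepsilon/R)$.

Put $\zeta=z^*-\alpha(z^*)$, so that $F(z^*)=\zeta^2-B_+B_-$. Since $|\zeta|+\rho=O(R)$, the factorization gives

$$
F'(z^*)=\frac{U'(z^*)}{U(z^*)}F(z^*)=O\big(\varepsilon(|\zeta|+\rho)\big).
$$

On the other hand, direct differentiation and (13) give $F'(z^*)=2\zeta+O(\varepsilon(|\zeta|+\rho))$. Comparing the two expressions, we obtain

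$$
\zeta=O(\varepsilon\rho). \tag{14}
$$

Now (6) follows from $\gamma^2U(z^*)=4(B_+B_--\zeta^2)$.

Let $\delta=\mu-\tau=\xi-z^*$. By (13),

$$
\xi-\alpha(\xi)=\delta+\zeta+O(\varepsilon|\delta|),\qquad \beta^\pm(\xi)=B_\pm+O(\varepsilon|\delta|).
$$

Substituting into (12) and using (14) gives

$$
\delta=\frac\sigma2(B_++B_-)+O\big(\varepsilon(\rho+|\delta|)\big).
$$

Hence $\delta=O(\rho)$, and (5) follows. ∎

## 5. Proof of Theorem A

Let $n\in\Delta$ with $|n|$ large. Since $z^*$ and $\rho$ are $O(\varepsilon R)$, the disc $D$ lies in $|z|\le R/2$. By (H), the functions $\beta^\pm$ have no zeros near $D$, so they have analytic square roots there. Let $h$ be the product of these roots. Since $D$ is connected, (H) gives

$$
h(z)=h(z^*)(1+o(1))\quad\text{uniformly on }D.
$$

Also $|h(z^*)|\le\rho/2$. By (13) and (14), on $\partial D$ we have

$$
\big|(z-\alpha(z)\mp h(z))-(z-z^*)\big|\le\big(\tfrac12+o(1)\big)\rho<|z-z^*|.
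$$

By Rouché's theorem, each equation in (3) has exactly one root in $D$. The two roots are distinct because $h\ne0$. Both are zeros of $F$, so they are $z^+$ and $z^-$ in some order. Changing the sign of $\sqrt{\beta^-}$ if necessary gives the required order.

For any branches with this property, subtracting the two equations gives

$$
\gamma\,(1+O(\varepsilon))=h(z^+)+h(z^-)=2s_+s_-(1+o(1)).
$$

This proves (4). In particular, $\gamma=2s_+s_-+o(\rho)$. Since $\mu-\lambda^\pm=\mu-\tau\mp\gamma/2$, estimate (5) yields

$$
\mu-\lambda^\pm=\frac\sigma2(s_+\mp\sigma s_-)^2+o(\rho). \tag{15}
$$

The leading terms in (15) and (5) are those asserted in (a)–(c). It remains to compare them with $\rho$. With $t=s_-/s_+$,

$$
\frac{|s_+\pm s_-|^2}{\rho}=\frac{|1\pm t|^2}{1+|t|^2},\qquad \frac{|B_++B_-|}{\rho}=\frac{|1+t^2|}{1+|t|^2}.
$$

These functions of $t$ are continuous and tend to $1$ at infinity. They vanish only at $t=\mp1$ and at $t^2=-1$, respectively. The hypothesis in each of (a), (b), (c) therefore keeps the relevant ratio bounded away from zero for large $|n|$. So the error $o(\rho)$ is a relative error $o(1)$. ∎

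## 6. A by-product

The two-sided estimate of $|\gamma|+|\mu-\lambda^+|$ from [3, 4] is stated in [1, Proposition 5] with constants $1/144$ and $58$. Theorem B recovers it with better constants.

**Corollary.** *For every potential, as $|n|\to\infty$,*

$$
\big(\tfrac12-o(1)\big)\rho\le|\gamma|+|\mu-\lambda^+|\le(2+o(1))\rho.
$$

*Proof.* By (6), we can choose square roots $s_\pm$ of $B_\pm$ with $\gamma=2s_+s_-+O(\sqrt\varepsilon\,\rho)$. With this choice, (15) follows from (5) without assumption (H). Hence

$$
|\gamma|+|\mu-\lambda^+|=2|s_+s_-|+\tfrac12\rho-\sigma\operatorname{Re}(s_+\overline{s_-})+o(\rho).
$$

Since $|s_+s_-|\le\rho/2$, the main term lies between $\rho/2$ and $2\rho$. ∎
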